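\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\sech}{sech}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\title{Convergence to the chaotic stationary state of a random neural network near the transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean-field theory of the random neural network of Sompolinsky, Crisanti and Sommers has a continuum of stationary solutions when the gain $g$ exceeds $1$. Since 1988 it has been assumed that the dynamics becomes stationary and selects the only solution whose autocorrelation decays. We prove this for $g$ in an interval $(1,g_0)$, for independent, identically distributed initial data that need not be Gaussian. The two-time covariance converges exponentially fast, uniformly in the time lag. As a consequence, the mean-field Lyapunov exponent exists, is given by the predicted ground state formula, and is asymptotic to $(g-1)^2/2$. The proof reduces the network to its Gaussian solutions, and these to a nonlocal heat equation for which the steepness of the profile obeys a maximum principle.
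\end{abstract}

{\small\noindent\textbf{Keywords:} random neural network, dynamical mean-field theory, Gaussian solution, long time behavior, Lyapunov exponent

\noindent\textbf{Mathematics Subject Classification:} 35B40; 45G10; 60K35; 92B20}

\section{Introduction}

A large network of randomly coupled neurons can be described by a single neuron driven by a Gaussian field, whose covariance is determined self-consistently. This description, known as dynamical mean-field theory, is one of the main tools for explaining irregular activity in neural circuits (e.g.\ \cite{SCS,KS,CS}). Most of its predictions rest on the hypothesis that the mean-field dynamics reaches a stationary state.

Rigorous results mostly concern bounded time intervals. The mean-field limit has been justified for spin glass dynamics \cite{BAG}, for neural networks in discrete time \cite{MS}, and for noisy networks in continuous time \cite{CT}; see \cite{Tou} for the question of universality. Long time asymptotics are known for linear networks \cite{EKR}. In discrete time without leak, the variance follows a scalar recursion and its long time behavior is accessible \cite{Ces}. No such recursion exists in continuous time.

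We study the model of Sompolinsky, Crisanti and Sommers \cite{SCS},
\begin{equation}\label{network}
\dot x_i=-x_i+g\sum_{j=1}^NJ_{ij}\,\phi(x_j),\qquad i=1,\dots,N.
\end{equation}
Here the $J_{ij}$ are independent $\mathcal N(0,1/N)$ variables, $g>0$ is the gain, and $\phi$ is a sigmoid such as $\tanh$. For centered Gaussian initial data, the limit $K(t,s)$ of $N^{-1}x(t)\cdot x(s)$ solves
\begin{equation}\label{dmft}
(\p_t+1)(\p_s+1)K=F\bigl(K(t,t),K(s,s),K(t,s)\bigr).
\end{equation}
The nonlinearity is $F(q,q',k)=g^2\,\E\,\phi(G)\phi(G')$, where $(G,G')$ is a centered Gaussian pair with variances $q,q'$ and covariance $k$. Solutions that depend only on $\tau=t-s$ satisfy
\begin{equation}\label{stationary}
K-K''=F\bigl(K(0),K(0),K\bigr),\qquad K'(0)=0 .
\end{equation}
For $g>1$ this equation has a one-parameter family of solutions. It contains a constant, a continuum of periodic functions, and exactly one positive function $K_*$ that tends to zero at infinity.

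It is predicted in \cite{SCS} that the network selects $K_*$, and that its Lyapunov exponent is given by the ground state of a Schr\"odinger operator built from $K_*$. The argument, developed by Crisanti and Sompolinsky \cite{CS}, assumes stationarity and discards the other solutions by a formal stability analysis with two replicas. The same state underlies recent work on the full Lyapunov spectrum \cite{Cla} and on predictability \cite{YSK}. The closest rigorous work is that of Cabana and Touboul \cite{CT}. They show that Gaussian solutions attract the mean-field dynamics, but they do not determine the long time behavior of the covariance. To our knowledge, convergence to $K_*$ has not been proved for any $g>1$.

There are three difficulties. First, the unknown in \eqref{dmft} is the whole history of the covariance, and we know of no Lyapunov functional for it.

Second, $F$ increases with the covariance but decreases with the variances, so \eqref{dmft} has no comparison principle. Moreover, $K_*$ is unstable if the variances are frozen. It can attract only through the feedback from the diagonal $t=s$.

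Third, the constant and periodic solutions of \eqref{stationary} are genuine solutions of \eqref{dmft}. They can be excluded only by carrying information from the initial data over all time.

Our treatment of non-Gaussian initial data follows the work of Carrillo, Dou and Zhou \cite{CDZ} on a voltage-conductance model. They treat the self-consistent coefficients as given functions of time and write the solution as a Gaussian convolved with a shrinking copy of the initial data. They then show that the parameters of the Gaussian solve a closed cooperative system, up to a vanishing error, and they lift the convergence of this system to the full model. We make a similar reduction to Gaussian solutions. We also remove a self-consistent coefficient by a change of time, as they do in their fast conductance limit.

In our case the closed system \eqref{dmft} is infinite dimensional and is not cooperative. An order structure appears only after one more reduction and a change of unknown. As $g\to1^+$, the rescaled correlation solves
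\begin{equation}\label{reduced}
\p_T\varrho=\p_{yy}\varrho+(v(T)-2)\varrho+2\varrho^3,\qquad v(T)=-\p_{yy}\varrho(T,0),\qquad \varrho(T,0)=1 .
\end{equation}
If we write $\varrho=\sech\psi$, then the slope $\p_y\psi$ obeys a maximum principle, in which the nonlocal term has the favorable sign. The idea of comparing the steepness of profiles goes back to \cite{KPP}.

We prove that there is $g_0>1$ such that $K$ converges exponentially fast to $K_*$ for $1<g<g_0$ (Theorem \ref{thm:main}). In this range we also establish the formula of \cite{SCS} for the Lyapunov exponent (Theorem \ref{thm:lyap}). Both statements hold exactly at each fixed $g$, and not only to leading order in $g-1$. We do not reach all $g>1$. The number $g_0$ comes from a compactness argument and depends on two moment bounds for the initial law, and the problem remains open for larger gains. As in \cite{SCS}, the limit $N\to\infty$ is taken before $t\to\infty$.

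Section \ref{sec:2} presents the reductions and states the results. Convergence is proved in Section \ref{sec:3}, starting from the most reduced model. Section \ref{sec:4} treats the Lyapunov exponent, and Appendix \ref{app} derives the mean-field limit.

\section{Reduced models and long time behavior}\label{sec:2}

\subsection{The mean-field model}

\begin{assumption}\label{as}
(i) The function $\phi$ is odd, smooth, and bounded together with all its derivatives. It satisfies $\phi'>0$, $\phi''\le0$ on $[0,\infty)$, and $\phi(x)=x-x^3/3+O(x^5)$ at the origin.

(ii) The values $x_i(0)$ are independent of $J$ and are independent copies of a random variable $\xi$. For some $M\geq1$, we have $q_0:=\E\xi^2\le M$ and $\E\min(\xi^2,1)\ge1/M$.
\end{assumption}

Part (i) holds for $\tanh$. Any negative cubic coefficient can be changed to $-1/3$ by rescaling $x$. Part (ii) holds for some $M$ whenever $0<\E\xi^2<\infty$. We write
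\[
g=1+\e,\qquad \kappa=\e/\sqrt3,
\]
and assume that $\e>0$ is small. The letters $c,C$ denote positive constants that depend only on $\phi$ and $M$. The letter $Z$ denotes a standard normal variable.

Functions on $[0,\infty)^2$ are extended by zero to $\R^2$, and we set
\[
\PP f(t,s)=\int_{-\infty}^t\int_{-\infty}^se^{-(t-t')-(s-s')}f(t',s')\,ds'dt' .
\]
Let $\zeta(t)\in\R^N$ solve the linearization of \eqref{network} along $x(t)$, with $\zeta(0)$ an independent standard Gaussian vector.

\begin{proposition}\label{prop:mf}
There is a centered Gaussian process $Y$, independent of $\xi$, with the following properties. The process $X_t=e^{-t}\xi+Y_t$ has second moments $K(t,s)=\E X_tX_s$ that satisfy
\begin{equation}\label{Keq}
K=q_0e^{-t-s}+\PP\mathcal F,\qquad \mathcal F(t,s)=g^2\,\E\,\phi(X_t)\phi(X_s).
\end{equation}
Let $\Delta$ be the solution of
\begin{equation}\label{Deq}
\Delta=e^{-t-s}+\PP(D\Delta),\qquad D(t,s)=g^2\,\E\,\phi'(X_t)\phi'(X_s).
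\end{equation}
Then $N^{-1}x(t)\cdot x(s)\to K(t,s)$ and $N^{-1}|\zeta(t)|^2\to\Delta(t,t)$ in probability as $N\to\infty$.
\end{proposition}

This is a standard type of statement, and its proof is in Appendix \ref{app}.

We shall use three facts about the linear equation $w=w_0e^{-t-s}+\PP(Vw)$ on $[0,\infty)^2$, where $w_0>0$ and $V\ge0$ is bounded. They follow by iterating $\tilde w=w_0+\int_0^t\!\int_0^sV\tilde w$, where $\tilde w=e^{t+s}w$.
\begin{enumerate}
\item[(P1)] The solution is positive, increases with $V$, and lies below every supersolution.
\item[(P2)] If $V=\alpha(t)\alpha(s)$, then $w=w_0e^{-t-s}I_0\bigl(2(\int_0^t\alpha\int_0^s\alpha)^{1/2}\bigr)$. The Bessel function $I_0(x)$ is comparable to $e^x(1+x)^{-1/2}$.
\item[(P3)] On $[t_0,\infty)^2$, $w$ lies above the solution of the same equation started at the corner $(t_0,t_0)$ with the value $w(t_0,t_0)$.
\end{enumerate}

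\subsection{Reduction to Gaussian solutions and a change of time}

By Price's formula \cite{Pri}, derivatives of $F$ with respect to $(q,q',k)$ are Gaussian expectations of derivatives of $\phi$. Hence $F$ and its derivatives are Lipschitz on the convex cone of covariance matrices. Put
\[
A(q)=g\,\E\phi'(\sqrt q Z)=g\bigl(1-q+O(q^2)\bigr).
\]
This is a positive decreasing function. Since $F$ is odd in $k$, Taylor's formula gives
\begin{equation}\label{hG}
F=A(q)A(q')\bigl(1+h_G\bigr)k,\qquad h_G(q,q',k)=k^2\hat h(q,q',k).
\end{equation}
Here $\hat h$ is Lipschitz on bounded sets, and $\hat h(0,0,0)=\phi'''(0)^2/6=2/3$.

The law of $X_t$ is a Gaussian convolved with the law of $e^{-t}\xi$. The next lemma shows that \eqref{Keq} is therefore an exponentially small perturbation of \eqref{dmft}. We write $q(t)=K(t,t)$.

\begin{lemma}\label{lem:gauss}
We have $q(t)\le C(\e+(1+t)^{-1})$. Moreover $\mathcal F=A(q(t))A(q(s))(1+h)K$, where
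\begin{equation}\label{h}
c\le1+h\le C,\qquad h=h_G\bigl(q(t),q(s),K(t,s)\bigr)+O\bigl(e^{-c\min(t,s)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The process $\dot X+X$ has covariance $\mathcal F$, so $(\sqrt q)'\le-\sqrt q+g\|\phi(X_t)\|_{L^2}$. In particular $q\le C$. The law of $X_t$ is within quadratic Wasserstein distance $2e^{-t}\sqrt{q_0}$ of $\mathcal N(0,q(t))$. By concavity, $\|\phi(\sqrt qZ)\|_{L^2}/\sqrt q$ is strictly decreasing in $q$, and it equals $1-q+O(q^2)$. Thus
\[
(\sqrt q)'\le\sqrt q\,(\e-cq)+Ce^{-t}.
\]
A large multiple of $(\e+(1+t)^{-1})^{1/2}$ is a supersolution, which proves the bound on $q$.

Let $K_Y=K-q_0e^{-t-s}$ be the covariance of $Y$. We interpolate the covariance of $(Y_t,Y_s)$ between $0$ and $K_Y(t,s)$, keeping the variances fixed. This gives $\mathcal F=\mathcal F_0+VK_Y$, where
\[
\mathcal F_0=g^2\E[\bar\phi_t(\xi)\bar\phi_s(\xi)],\qquad \bar\phi_t(x)=\E\phi(e^{-t}x+Y_t).
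\]
The coefficient $V$ is the average of $g^2\E\phi'\phi'$ along the interpolation. As the second moments are bounded, $c\le V\le C$.

The function $\bar\phi_t$ is odd. Its derivative lies in $(0,e^{-t}]$ and is at least $ce^{-t}$ on $[-1,1]$. Hence $ce^{-t-s}\le\mathcal F_0\le Ce^{-t-s}$. The equation $K_Y=\PP(\mathcal F_0+VK_Y)$ now gives $K_Y\ge0$, and so $c\le\mathcal F/K\le C$.

By (P1) and (P2), $K\ge q_0e^{-t-s}I_0(c\sqrt{ts})$. Therefore
\[
\mathcal F/K-V=(\mathcal F_0-Vq_0e^{-t-s})/K=O(e^{-c\min(t,s)}).
\]
Finally, $V$ differs from $\int_0^1\p_kF(q(t),q(s),\sigma K)\,d\sigma=F/K$ by $O(e^{-\min(t,s)})$, because $\phi'$ and $\p_kF$ are Lipschitz.
\end{proof}

We remove the factor $A(q(t))A(q(s))$ by passing to the time
\[
\theta(t)=\int_0^tA(q(t'))\,dt',
\]
which is comparable to $t$. Until the end of Section \ref{sec:3}, $q$ and $h$ are viewed as functions of the new times. For $a=\theta(t)$ and $b=\theta(s)$, define
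\[
u(a,b)=e^{t+s-a-b}K(t,s),\qquad r(a)=\sqrt{u(a,a)},\qquad \rho(a,b)=\frac{u(a,b)}{r(a)r(b)}\in(0,1].
\]
Thus $\rho$ is the correlation of $X_t$ and $X_s$. Equation \eqref{Keq} becomes
\begin{equation}\label{ueq}
u=q_0e^{-a-b}+\PP\bigl((1+h)u\bigr),
\end{equation}
and the variance is recovered from
\begin{equation}\label{qeq}
(\log q)'=2(\log r)'+2\bigl(1-1/A(q)\bigr).
\end{equation}

\subsection{The decaying stationary solution}

We recall the construction of $K_*$ from \cite{SCS,CS}. Let $\Lambda$ be a primitive of $\phi$. A solution of \eqref{stationary} that starts at $q$ and tends to zero has zero energy. This means that
\[
1=\frac2{q^2}\int_0^qF(q,q,k)\,dk=\frac{2g^2}{q^2}\operatorname{Var}\Lambda(\sqrt qZ).
\]
For $z,z'\geq0$ we have $\bigl(\Lambda(\sqrt qz)-\Lambda(\sqrt qz')\bigr)/q=\int_{z'}^z\phi(\sqrt qx)/\sqrt q\,dx$. So by concavity the right side decreases strictly, from $g^2$ to $0$, and there is a unique root $q_*$. The Hermite expansion of $F(q,q,k)$ in $k$ has nonnegative coefficients, so $F(q_*,q_*,k)/k$ increases strictly on $(0,q_*]$. It follows that the solution $K_*$ with $K_*(0)=q_*$ is even and decreases exponentially to $0$.

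Put
\[
A_*=A(q_*),\quad \gamma=1/A_*-1,\quad \rho_*(\tau)=K_*(\tau/A_*)/q_*,\quad h_*=h_G(q_*,q_*,q_*\rho_*).
\]
Then $(1+\gamma)^2\rho_*-\rho_*''=(1+h_*)\rho_*$. Equivalently, $u_*(a,b)=e^{\gamma(a+b)}\rho_*(a-b)$ solves $u_*=\PP((1+h_*)u_*)$ on $\R^2$.

\begin{lemma}\label{lem:star}
As $\e\to0$, we have $q_*=\e+O(\e^2)$, $2\gamma=\kappa^2(1+O(\e))$, and
\[
\rho_*(\tau)=\sech\bigl((1+O(\e))\kappa\tau\bigr)\quad\text{uniformly in }\tau .
\]
\end{lemma}

\begin{proof}
The monotonicity of $F/k$ gives $A_*^2<1<F(q_*,q_*,q_*)/q_*$. These two inequalities yield $q_*=\e+O(\e^2)$. Let $H_*(\sigma)=h_G(q_*,q_*,q_*\sigma)$. By \eqref{hG}, $H_*(\sigma)/(2\kappa^2\sigma^2)$ equals $1+O(\e)$ and has Lipschitz constant $O(\e)$ on $[0,1]$. Conservation of energy gives
\[
2\gamma+\gamma^2=2\int_0^1H_*(\sigma)\sigma\,d\sigma,\qquad
(\rho_*')^2=2\rho_*^2\int_0^1[H_*(\sigma)-H_*(\sigma\rho_*)]\sigma\,d\sigma .
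\]
The right sides equal $\kappa^2(1+O(\e))$ and $\kappa^2\rho_*^2(1-\rho_*^2)(1+O(\e))$, respectively.
\end{proof}

\subsection{Long time behavior: main results}

We expect $q\approx\e$, and hence $h\approx2\kappa^2\rho^2$. In the variables $T\approx\kappa^2a$ and $y=\kappa(a-b)$, equation \eqref{ueq} then becomes
\begin{equation}\label{Ueq}
\p_TU=\p_{yy}U+2\varrho^2U,\qquad \varrho(T,y)=U(T,y)/U(T,0).
\end{equation}
The normalized profile $\varrho$ solves \eqref{reduced}. On this scale the initial data reduce to a point mass, which we express by the bounds
\begin{equation}\label{Ubounds}
C^{-1}e^{-CT}\le\sqrt T\,e^{y^2/4T}\,U(T,y)\le Ce^{CT},\qquad T>0,\ y\in\R.
\end{equation}

\begin{theorem}\label{thm:reduced}
Let $U$ be a continuous weak solution of \eqref{Ueq} that is even in $y$ and satisfies \eqref{Ubounds} and $\varrho\le1$. Then $\varrho(T,\cdot)\to\sech$ uniformly and $v(T)\to1$ as $T\to\infty$.
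\end{theorem}

This theorem and a linear stability estimate lead to our main result.

\begin{theorem}\label{thm:main}
Under Assumption \ref{as} there is $g_0=g_0(\phi,M)>1$ such that the following holds. For every $g\in(1,g_0)$ there is $C_g<\infty$ with
\begin{equation}\label{main}
|K(t,s)-K_*(t-s)|\le C_g\,e^{-(g-1)^2s/30}\qquad\text{for all }t\ge s\ge0 .
\end{equation}
In particular, as $s\to\infty$, the finite dimensional laws of $(X_{s+\tau})_{\tau\ge0}$ converge to those of the centered stationary Gaussian process with covariance $K_*$.
\end{theorem}

\begin{theorem}\label{thm:lyap}
Let $D_*(\tau)=\p_kF(q_*,q_*,K_*(\tau))$, and let $E_0$ be the bottom of the spectrum of $-\p_{\tau\tau}+1-D_*$ on $L^2(\R)$. For $g\in(1,g_0)$,
\[
\lim_{t\to\infty}\frac1{2t}\log\Delta(t,t)=\lambda_g:=-1+\sqrt{1-E_0}.
\]
Moreover, $\lambda_g=\frac12(g-1)^2(1+o(1))$ as $g\to1^+$.
\end{theorem}

By Proposition \ref{prop:mf}, $\lambda_g$ is the exponential growth rate of a typical perturbation of \eqref{network} in the limit of large $N$.

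\section{Long time behavior: proofs of the main results}\label{sec:3}

We first study the reduced equation. We then show that it describes the network on time intervals of length $O(\kappa^{-2})$. Finally we prove that the network cannot leave a neighborhood of $K_*$ once it has entered it. Interior parabolic estimates, the Harnack inequality and the strong maximum principle are used as in \cite{Lie}.

\subsection{The reduced equation: proof of Theorem \ref{thm:reduced}}

The potential $2\varrho^2$ is bounded and is as regular as $U$, so $U$ is smooth for $T>0$. For $T\le1$, interior estimates on parabolic cylinders of size $\sqrt T$, together with \eqref{Ubounds}, give
\begin{equation}\label{short}
|\p_{yy}\varrho|\le C/T,\qquad |\p_yU|\le CT^{-1}e^{-y^2/8T}.
\end{equation}
The derivatives of $U$ likewise have Gaussian decay on compact time intervals.

For later times, $\varrho\le1$ gives $\p_TU(T,0)\le2U(T,0)$, and the Harnack inequality gives $U(T,0)\le CU(T+1,0)$. So $U(\cdot,0)$ varies by a bounded factor on unit intervals. Consequently all derivatives of $\varrho$ are bounded on $[1,\infty)\times\R$.

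\medskip\noindent\emph{Step 1: monotonicity.}
The operator $2T\p_y+y$ commutes with $\p_T-\p_{yy}$. Hence the odd function $w=-(2T\p_yU+yU)$ satisfies
\[
\p_Tw-\p_{yy}w=6\varrho^2w+4\varrho^2yU .
\]
Its negative part therefore obeys $\frac d{dT}\int_0^\infty w_-\,dy\le6\int_0^\infty w_-\,dy$. By \eqref{Ubounds} and \eqref{short}, $\|w(T)\|_{L^1}\le C\sqrt T$ for $T\le1$. Thus $w\ge0$ for $y\ge0$, that is,
\begin{equation}\label{mono}
-\p_y\varrho\ge\frac{y}{2T}\,\varrho\qquad\text{for }y\ge0 .
\end{equation}

\medskip\noindent\emph{Step 2: the profile is steeper than $\sech$.}
By \eqref{mono}, $v>0$ and $\varrho<1$ for $y\ne0$. So $\varrho=\sech\psi$, where $\psi$ is smooth, odd and increasing in $y$. The slope $p=\p_y\psi$ is even, $p(T,0)^2=v(T)$, and
\[
-\p_y\varrho=p\,k(\varrho)\quad\text{for }y>0,\qquad\text{where }k(\varrho)=\varrho\sqrt{1-\varrho^2}.
\]
We claim that $p\ge1$. By \eqref{mono}, $p\ge|y|/2T$, so $p(T,\cdot)$ attains its minimum. For $T\le1$, \eqref{short} gives $1-\varrho^2\le Cy^2/T$, and hence $p\ge c/\sqrt T$. This proves the claim for small $T$.

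Substituting $\varrho=\sech\psi$ in \eqref{reduced} gives
\[
\p_T\psi=\p_{yy}\psi+(p^2-v)\coth\psi+2(1-p^2)\tanh\psi .
\]
We differentiate in $y$. For $y\neq0$,
\begin{equation}\label{peq}
\p_Tp=\p_{yy}p+2p(\coth\psi-2\tanh\psi)\p_yp+\frac{p\,(v-p^2)}{\sinh^2\psi}+2p(1-p^2)\sech^2\psi .
\end{equation}
Letting $y\to0$, we obtain $\p_Tp=2\p_{yy}p+2p(1-p^2)$ at $y=0$.

Suppose that $\min_yp$ reaches a level $\sigma\in(0,1)$ for a first time. At a point of minimum we have $\p_Tp\le0$, $\p_yp=0$ and $\p_{yy}p\geq0$. We also have $v=p(T,0)^2\ge\sigma^2$. Both equations then give $\p_Tp>0$, a contradiction. Hence
\begin{equation}\label{steep}
p\ge1,\qquad v\ge1,\qquad \varrho\le\sech y .
\end{equation}

\medskip\noindent\emph{Step 3: a monotone functional.}
The function $k$ has its maximum at $1/\sqrt2$. Define
\[
\chi(\varrho)=k\bigl(\max(\varrho,1/\sqrt2)\bigr),\qquad I(T)=\int_0^\infty\!\!\int_0^{\varrho(T,y)}\chi(\sigma)\,d\sigma\,dy .
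\]
By \eqref{steep}, $I$ is bounded. Equation \eqref{reduced} can be written as $\p_T\varrho=\p_{yy}\varrho+(v-1)\varrho-kk'$. We integrate by parts and use $\varrho$ as the variable of integration:
\[
I'=(v-1)\int_0^\infty\chi(\varrho)\varrho\,dy-\int_0^1\Bigl(\chi'k\,p+\frac{\chi k'}p\Bigr)d\varrho .
\]
Since $\int_0^1(\chi k)'d\varrho=0$, the last term, including its sign, equals
\[
\frac12\int_0^{1/\sqrt2}k'\Bigl(1-\frac1p\Bigr)d\varrho+\int_{1/\sqrt2}^1|kk'|\frac{(p-1)^2}p\,d\varrho\ \ge0 .
\]
For $T\ge1$ the slope of $\varrho$ is bounded, so $\int_0^\infty\chi(\varrho)\varrho\,dy\ge c$. It follows that $\int_1^\infty(v-1)\,dT<\infty$.

Every limit $\varrho_\infty$ of time translates of $\varrho$ therefore has $v\equiv1$. So $\varrho_\infty$ and $\sech$ both solve $\p_T\varrho=\p_{yy}\varrho-\varrho+2\varrho^3$. They are ordered by \eqref{steep}, and they touch at $y=0$ at all times. By the strong maximum principle they coincide. The convergence is uniform in $y$ because $\varrho\le\sech y$. \qed

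\medskip
We also need the linearization of \eqref{Ueq} at its solution $e^T\sech y$. The proof uses the classical factorization of the P\"oschl--Teller operator \cite{IH}.

\begin{lemma}\label{lem:liouville}
Let $n$ be continuous on $(-\infty,0]\times\R$ and even in $y$. Assume that $n(0,0)=0$ and $|n|\le C(1+|T|)e^{|T|/8}$. If $n$ is a weak solution of
\begin{equation}\label{neq}
\p_Tn=\p_{yy}n-n+6n\sech^2y-4\,n(T,0)\sech^3y,
\end{equation}
then $n=0$.
\end{lemma}

\begin{proof}
By parabolic regularity $n$ is smooth, and its derivatives satisfy the same growth bound. Put $\mu(T)=n(T,0)$ and $\tilde n=n-\mu\sech y$. Then $\tilde n(T,0)=0$ and
\[
\p_T\tilde n=\p_{yy}\tilde n-\tilde n+6\tilde n\sech^2y-\mu'\sech y,\qquad \mu'=\p_{yy}\tilde n(T,0).
\]
Consider the operator
\[
B=(\p_y+\tanh y)(\p_y+2\tanh y)=\p_{yy}+3\tanh y\,\p_y+2 .
\]
It satisfies $B(\p_{yy}+6\sech^2y)=\p_{yy}B$ and $B\sech=\sech^3$. Hence $w=B\tilde n$ has $w(T,0)=\mu'$ and solves
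\[
\p_Tw=\p_{yy}w-w-w(T,0)\sech^3y .
\]
The number $W=\sup e^{T/4}|w|$ is finite. Duhamel's formula from $T=-\infty$ gives
\[
W\le W\,\bigl\|(\tfrac34-\p_{yy})^{-1}\sech^3\bigr\|_\infty\le\frac W{\sqrt3}\int_\R\sech^3y\,dy=\frac{\pi}{2\sqrt3}\,W .
\]
Since $\pi<2\sqrt3$, we get $w=0$. The kernel of $B$ is spanned by $\sech^2y$ and $\tanh y\sech y$. As $\tilde n$ is even and vanishes at $y=0$, it is zero. Then $\mu'=0$, and $\mu(0)=0$ gives $n=0$.
\end{proof}

\subsection{The diffusive limit on bounded intervals}

By Lemma \ref{lem:gauss} and \eqref{hG},
\[
e^{-\omega(a)-\omega(b)}\le1+h(a,b)\le e^{\omega(a)+\omega(b)},\qquad \omega(a)=C\bigl(\kappa^2+(1+a)^{-2}\bigr).
\]
The functions $\Theta_\pm(a)=\int_0^ae^{\pm\omega}$ satisfy $|\Theta_\pm(a)-a|\le C(1+\kappa^2a)$. By (P1) and (P2),
\begin{equation}\label{bessel}
I_0\bigl(2\sqrt{\Theta_-(a)\Theta_-(b)}\bigr)\le e^{a+b}u(a,b)/q_0\le I_0\bigl(2\sqrt{\Theta_+(a)\Theta_+(b)}\bigr).
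\end{equation}
We record three consequences, the second of which also uses (P3):
\begin{align}
&C^{-1}e^{-C\kappa^2a}\le(1+a)^{1/4}r(a)\le Ce^{C\kappa^2a},&&a\ge0,\label{rbound}\\
&r(a)\le C(1+\theta-a)^{1/4}e^{C\kappa^2(\theta-a)}\,r(\theta),&&0\le a\le\theta,\label{rback}\\
&\rho(a,b)\le C\exp\Bigl(C\kappa^2a-\frac{(a-b)^2}{8a}\Bigr),&&a\ge b\ge\kappa^{-2}.\label{tail}
\end{align}

Functions of $(a,b)$ will be viewed in the \emph{scaled variables}
\[
T=\kappa^2\max(a,b),\qquad y=\kappa(a-b).
\]
The following compactness lemma is used twice. We write $Q_R=[-R\kappa^{-2},0]^2$.

\begin{lemma}\label{lem:compact}
Let $\kappa\to0$ along a sequence, and let $R>0$. Suppose that $f=\PP(f+H)+S$ on $(-\infty,0]^2$, where
\begin{align}
|f|+|H|+|S|&\le e^{1/\kappa+\kappa(|a|+|b|)}&&\text{on }(-\infty,0]^2,\label{global}\\
|f|+\kappa^{-2}(|H|+|S|)&\le C_R&&\text{on }Q_R .\label{local}
\end{align}
Then, in the scaled variables, a subsequence of $f$ converges locally uniformly on $(-R,0]\times\R$ to a continuous function $f_\infty$. Suppose in addition that $S$ is a multiple of $e^{-a-b}$ on $Q_R$ and that $\kappa^{-2}H\to H_\infty$ locally uniformly. Then $\p_Tf_\infty-\p_{yy}f_\infty=H_\infty$ weakly.
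\end{lemma}

\begin{proof}
Fix $R'<R$. Let $0<\sigma<(R-R')/4$ and $j=\lfloor\sigma\kappa^{-2}\rfloor$. Iterating the equation gives
\[
f=\PP^jf+\sum_{i=1}^j\PP^iH+\sum_{i=0}^{j-1}\PP^iS .
\]
Here $\PP^if(a,b)=\E f(a-\Gamma_i,b-\Gamma_i')$, where $\Gamma_i$ and $\Gamma_i'$ are independent sums of $i$ standard exponential variables.

Consider a starting point in $Q_{R'}$. By \eqref{global} and Chernoff's bound, the points outside $Q_R$ contribute at most $e^{-c'/\kappa^2}$, where $c'>0$ depends on $R$ and $R'$. By \eqref{local}, therefore,
\begin{equation}\label{approx}
f=\PP^j(f\mathbf 1_{Q_R})+O(\sigma)+o(1)\qquad\text{on }Q_{R'} .
\end{equation}
The derivative of the density of $\Gamma_j$ has $L^1$ norm $O(j^{-1/2})$. So for $P,P'\in Q_{R'}$,
\[
|f(P)-f(P')|\le O\bigl(\sigma+\kappa|P-P'|/\sqrt\sigma\bigr)+o(1).
\]
This is equicontinuity in $y$. Next apply \eqref{approx} with $j'=\lfloor\sigma'\kappa^{-2}\rfloor$ in place of $j$, and use $\E|\Gamma_{j'}-j'|\le\sqrt{j'}$ in the last estimate. On any smaller square we get
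\[
|f(P)-f(P-(j',j'))|\le O\bigl(\sigma'+\sigma+\sqrt{\sigma'/\sigma}\bigr)+o(1).
\]
This is equicontinuity in $T$, and the Arzel\`a--Ascoli theorem applies.

Under the additional hypotheses, $(\p_a+1)(\p_b+1)f=f+H$ in $Q_R$. With $\bar T=\kappa^2(a+b)/2=T-\kappa|y|/2$, this reads
\[
\p_{\bar T}f+\tfrac14\kappa^2\p_{\bar T\bar T}f-\p_{yy}f=\kappa^{-2}H,
\]
and we pass to the limit in distributions.
\end{proof}

\begin{proposition}\label{prop:limit}
Consider any sequence of models that satisfy Assumption \ref{as} with the same $\phi$ and $M$, and with $\e\to0$. Along a subsequence, locally uniformly for $T>0$ and $y\in\R$,
\[
u/\kappa\to U,\qquad \rho\to\varrho,\qquad q/\e\to1,
\]
where $U$ satisfies the hypotheses of Theorem \ref{thm:reduced}.
\end{proposition}

\begin{proof}
Fix $0<R<T_2$ and move the origin to $(T_2\kappa^{-2},T_2\kappa^{-2})$. We apply Lemma \ref{lem:compact} to \eqref{ueq}, with $f=u/\kappa$ and $H=hf$. Its hypotheses follow from $u\le r(a)r(b)$, from \eqref{rbound} and from the bounds on $h$. A diagonal argument gives a limit $U$ for all $T>0$. It satisfies \eqref{Ubounds} by \eqref{bessel}. Hence $\rho\to\varrho=U/U(T,0)$, and $\varrho$ is even and at most $1$.

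We next show that $q/\e\to1$. Fix $\sigma\in(0,1)$, and let $\kappa^2a$ stay in a compact subset of $(0,\infty)$. Suppose that $q(a)<(1-\sigma)\e$. Since $q(0)\geq1/M$, there is a last time $a_1<a$ at which $q=(1-\sigma)\e$. On $[a_1,a]$ we have $2(1-1/A(q))\ge\sigma\e$. So \eqref{qeq} gives
\[
0\ge\log\frac{q(a)}{q(a_1)}\ge\sigma\e(a-a_1)+2\log\frac{r(a)}{r(a_1)} .
\]
By \eqref{rbound}, the last term is $O(|\log\e|)$. Therefore $a-a_1=O(\e^{-1}|\log\e|)=o(\kappa^{-2})$. The convergence of $u/\kappa$ then gives $r(a)/r(a_1)\to1$, and so $q(a)\ge(1-\sigma-o(1))\e$.

If $q(a)>(1+\sigma)\e$, we argue in the same way, using $2(1-1/A(q))\le-\sigma\e$. The time $a_1$ exists in this case too, since otherwise $\log q(a)\le O(|\log\e|)-\sigma\e a<\log\e$.

Finally, \eqref{hG} and \eqref{h} give $\kappa^{-2}h\to2\varrho^2$. By Lemma \ref{lem:compact}, $U$ solves \eqref{Ueq}.
\end{proof}

\subsection{The full model: proof of Theorem \ref{thm:main}}

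We measure the distance to the stationary solution in three ways: through the correlation, the variance, and the growth of the amplitude. Define
\[
z(a)=\log\frac{q(a)}{q_*},\qquad m(a)=\log r(a)-\gamma a .
\]
For $a\ge b\ge2\kappa^{-2}$, put
\[
E(a,b)=|\rho(a,b)-\rho_*(a-b)|,\qquad d(a)=|z(a)|+\sup_{a-\kappa^{-2}\le a'\le a}|m(a')-m(a)| .
\]
The key estimate is a contraction property that is uniform in $\e$.

\begin{proposition}\label{prop:contract}
There is $\delta_0=\delta_0(\phi,M)>0$ with the following property. Let $\e\le\delta_0$, $\theta\ge\theta'\ge\delta_0^{-1}\kappa^{-2}$ and $e^{-\kappa\theta'/2}\le\delta\le\delta_0$. If
\begin{equation}\label{hyp}
\max\{E(a,b),d(b)\}\le\delta e^{\kappa^2(\theta'-b)/8}\qquad\text{for all }2\kappa^{-2}\le b\le a\le\theta,
\end{equation}
then $E(\theta,\theta')+d(\theta)\le\delta/2$.
\end{proposition}

\begin{proof}
If not, there is a sequence of counterexamples with $\e\to0$, $\delta\to0$ and $\kappa^2\theta'\to\infty$. We show that $E(\theta,\theta')+d(\theta)=o(\delta)$ along a subsequence.

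For $a\le\theta$ and $b\le\theta'$, put $L=(\theta-a)+(\theta'-b)$. Define $f$ and $n$ by
\[
f=e^{-\gamma L}n=\frac1\delta\Bigl(\frac{u(a,b)}{r(\theta)r(\theta')}-e^{-\gamma L}\rho_*(a-b)\Bigr).
\]
For $a,b\ge0$ this means that
\begin{equation}\label{ndef}
\delta n=e^{m(a)-m(\theta)+m(b)-m(\theta')}\rho-\rho_* .
\end{equation}
Subtracting the equations for $u$ and $u_*$ gives $f=\PP(f+H)+S$, where
\[
H=e^{-\gamma L}\Bigl(hn+\frac{h-h_*}\delta\rho_*\Bigr),\qquad S=\frac{q_0e^{-a-b}\mathbf 1_{a,b\ge0}}{\delta\,r(\theta)r(\theta')} .
\]
We move the origin to $(\theta,\theta')$ when we refer to $Q_R$ or to the scaled variables.

\medskip\noindent\emph{Step 1: bounds.}
By \eqref{rback}, for $a,b\geq0$,
\begin{equation}\label{crude}
\frac{r(a)r(b)}{r(\theta)r(\theta')}\le C(1+L)^{1/2}e^{C\kappa^2L}.
\end{equation}
If $\min(a,b)<2\kappa^{-2}$, then $L\ge3\theta'/4$, and so $\delta^{-1}\le e^{2\kappa L/3}$. In this region \eqref{global} follows from \eqref{crude}.

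Now let $\min(a,b)\ge2\kappa^{-2}$. By \eqref{hyp},
\[
|m(a)-m(\theta)|+|m(b)-m(\theta')|+|\rho-\rho_*|+|z(a)|+|z(b)|\le C\delta(1+\kappa^2L)e^{\kappa^2L/8}.
\]
Since $\min(a,b)\ge\theta'-L$, we also have $e^{-c\min(a,b)}\le\delta e^{\kappa L/2}$. This bounds the error term in \eqref{h}. Together with \eqref{rbound} and \eqref{crude}, it also bounds $S$. Using \eqref{ndef}, \eqref{crude} and the Lipschitz continuity of $h_G$, we obtain \eqref{global} in this region as well.

On a fixed square $Q_R$ we have $e^{-c\min(a,b)}\le e^{-c\theta'/2}=o(\kappa^2\delta)$. By \eqref{hyp},
\[
|n|\le(C+o(1))(1+R)e^{R/8}\qquad\text{on }Q_R .
\]
There, \eqref{hG} and Lemma \ref{lem:star} give
\begin{equation}\label{hexp}
\begin{aligned}
\kappa^{-2}h&=2\rho_*^2+o(1),\\
\kappa^{-2}(h-h_*)&=2(\rho^2-\rho_*^2)+O(|z(a)|+|z(b)|)+o(\delta).
\end{aligned}
\end{equation}
Thus \eqref{local} holds for every $R$. By Lemma \ref{lem:compact}, and because $\gamma L\to|T|$, a subsequence of $n$ converges locally uniformly on $(-\infty,0]\times\R$. The limit satisfies $|n_\infty|\le C(1+|T|)e^{|T|/8}$.

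\medskip\noindent\emph{Step 2: near the diagonal.}
The hypotheses remain true if $\theta'$ is replaced by $\theta$ and $\delta$ is kept. We make this replacement in the present step. Then $n_\infty$ is even and $n_\infty(0,0)=0$. By \eqref{ndef},
\begin{equation}\label{mlimit}
\frac{2(m(a)-m(\theta))}\delta\to n_\infty(T,0),\qquad \frac{\rho-\rho_*}\delta\to n_\infty-n_\infty(T,0)\sech y .
\end{equation}

We claim that $z=o(\delta)$, locally uniformly in $T$. By \eqref{qeq},
\[
z'=2m'-2\bigl(1/A(q)-1/A_*\bigr)=2m'-\beta z .
\]
Here $\beta\in[\e,3\e]$, because $z\to0$, $q_*\sim\e$ and $(1/A)'(q)=1+O(\e)$. Let $\ell=\e^{-3/2}$. We integrate the equation for $z-2(m-m(a))$ over $[a-\ell,a]$ and obtain
\[
|z(a)|\le e^{-\e\ell}|z(a-\ell)|+2\sup_{a-\ell\le a'\le a}|m(a')-m(a)| .
\]
The first term is $o(\delta)$ because $\e\ell\to\infty$. The second is $o(\delta)$ by \eqref{mlimit}, because $\kappa^2\ell\to0$. This proves the claim.

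From \eqref{hexp} and \eqref{mlimit} we now get
\[
\kappa^{-2}H\to e^T\bigl(6n_\infty\sech^2y-4n_\infty(T,0)\sech^3y\bigr).
\]
Hence $n_\infty$ solves \eqref{neq}, and $n_\infty=0$ by Lemma \ref{lem:liouville}. Therefore $d(\theta)=o(\delta)$. Also $E(\theta,b)=o(\delta)$ whenever $\kappa(\theta-b)$ stays bounded.

\medskip\noindent\emph{Step 3: far from the diagonal.}
It remains to treat the case $\kappa(\theta-\theta')\to\infty$, with the original $\theta'$. By Lemma \ref{lem:star}, $\rho_*\to0$ on compact sets of the scaled variables. So $\kappa^{-2}H\to0$ by \eqref{hexp}, and $\p_Tn_\infty=\p_{yy}n_\infty-n_\infty$. The growth bound of Step 1 forces $n_\infty=0$. Thus $E(\theta,\theta')=\delta|n(\theta,\theta')|=o(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{main} fails for a sequence of models with $\e\to0$. We pass to the subsequence given by Proposition \ref{prop:limit}.

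Recall that $(\log U(T,0))'=2-v$ and $\gamma/\kappa^2\to1/2$. Hence, locally uniformly for $T=\kappa^2b\ge2$,
\[
d(b)\to\frac12\int_{T-1}^T(v-1)\,dT',\qquad \sup_{a\ge b}E(a,b)\to\|\varrho(T,\cdot)-\sech\|_\infty .
\]
In the second limit, \eqref{tail} and Lemma \ref{lem:star} control the large values of $\kappa(a-b)$. Both limits are bounded functions of $T$, and they tend to zero by Theorem \ref{thm:reduced}. So we can fix $T_1\ge1/\delta_0$ such that both are at most $\frac12\delta_0e^{(T_1-T)/8}$ on $[2,T_1]$. For all sufficiently small $\e$ in the sequence, the inequality
\begin{equation}\label{trap}
\max\{E(a,b),d(b)\}<\delta(b):=\delta_0e^{(T_1-\kappa^2b)/8}
\end{equation}
then holds whenever $2\le\kappa^2b\le T_1$ and $a\ge b$.

We claim that \eqref{trap} holds for all $a\ge b\ge2\kappa^{-2}$. Otherwise, by continuity, there is a first time $\theta$ at which $d(\theta)=\delta(\theta)$, or $E(\theta,\theta')=\delta(\theta')$ for some $\theta'\le\theta$. In the first case put $\theta'=\theta$. In both cases $\kappa^2\theta'>T_1$, and \eqref{hyp} holds with $\delta=\delta(\theta')$. Moreover $e^{-\kappa\theta'/2}\le\delta\le\delta_0$ if $\e$ is small. Proposition \ref{prop:contract} now gives a contradiction.

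We return to the original time, allowing constants to depend on $g$. Since $A_*\to1$ and $\kappa^2/8=\e^2/24$, inequality \eqref{trap} gives $q(t)=q_*+O(e^{-\e^2t/30})$. Consequently
\[
\theta(t)-\theta(s)=A_*(t-s)+O(e^{-\e^2s/30})\qquad\text{uniformly in }t\ge s.
\]
Now $K=\sqrt{q(t)q(s)}\,\rho$ and $K_*(\tau)=q_*\rho_*(A_*\tau)$, and $\rho_*$ is Lipschitz. So \eqref{trap} implies \eqref{main}, contrary to our assumption. The convergence of the laws follows because $X_t-Y_t=e^{-t}\xi\to0$.
\end{proof}

\section{The Lyapunov exponent}\label{sec:4}

We now prove Theorem \ref{thm:lyap}. By Theorem \ref{thm:main}, $D(t,s)-D_*(t-s)\to0$ as $\min(t,s)\to\infty$. In particular $D_*(t-s)$ is a positive semidefinite kernel, because $D$ is one. Moreover $D_*>A_*^2$, and $D_*(\tau)\to A_*^2$ exponentially as $|\tau|\to\infty$.

An attractive potential on the line has a bound state. So for $|\sigma|<1$ there are $\mu_\sigma>0$ and an even, positive, exponentially decaying function $\psi_\sigma$ such that
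\[
\psi_\sigma''+(1+\sigma)D_*\psi_\sigma=\mu_\sigma^2\psi_\sigma,\qquad k_\sigma^2:=\mu_\sigma^2-(1+\sigma)A_*^2>0 .
\]
The number $\mu_\sigma$ is continuous in $\sigma$, and $\mu_0=\sqrt{1-E_0}$. Fix $\sigma\in(0,1)$ and choose $t_\sigma$ such that
\[
(1-\sigma)D_*\le D\le(1+\sigma)D_*\qquad\text{on }[t_\sigma,\infty)^2 .
\]

\subsection{Upper bound}

The function $R=\psi_\sigma'/\psi_\sigma$ is odd, is defined on all of $\R$, and satisfies $R'\le k_\sigma^2-R^2$. This forces $|R|\le k_\sigma<\mu_\sigma$. Put $\nu=g^2/(\mu_\sigma-k_\sigma)$ and
\[
\Phi(t,s)=e^{\nu\min(t,t_\sigma)+\nu\min(s,t_\sigma)}\,e^{(\mu_\sigma-1)(t+s)}\,\psi_\sigma(t-s).
\]
Then $(\p_t+1)\Phi\geq0$ and $(\p_s+1)\Phi\ge0$. Since $D\le g^2$, we also have
\[
(\p_t+1)(\p_s+1)\Phi\ge\bigl[(1+\sigma)D_*+\nu(\mu_\sigma-k_\sigma)\mathbf 1_{\min(t,s)<t_\sigma}\bigr]\Phi\ge D\Phi .
\]
Integration gives $\Phi\ge\Phi(0,0)e^{-t-s}+\PP(D\Phi)$ on $[0,\infty)^2$. By (P1), $\Delta\le\Phi/\Phi(0,0)$. Hence
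\[
\limsup_{t\to\infty}\frac1{2t}\log\Delta(t,t)\le\mu_\sigma-1 .
\]

\subsection{Lower bound}

Let $W$ solve $W=e^{-t-s}+\PP((1-\sigma)D_*W)$ on $[0,\infty)^2$. By (P1) and (P3),
\[
\Delta(t_\sigma+t,t_\sigma+t)\ge\Delta(t_\sigma,t_\sigma)\,W(t,t).
\]
By (P3) again, $\log W(t,t)$ is superadditive. So $\frac1{2t}\log W(t,t)$ converges to its supremum $\lambda$. The kernel $W$ is positive semidefinite by the Schur product theorem, and therefore $W(t,s)\le e^{\lambda(t+s)}$.

For $\mu>1+\lambda$, the function
\[
\Psi(\tau)=\int_{|\tau|/2}^\infty e^{-2(\mu-1)T}\,W(T+\tfrac\tau2,T-\tfrac\tau2)\,dT
\]
is thus bounded and positive. Integrating the equation for $W$ in the same way gives
\[
\Psi=\frac{e^{-\mu|\tau|}}{2\mu}+\frac{e^{-\mu|\cdot|}}{2\mu}*\bigl((1-\sigma)D_*\Psi\bigr).
\]
In other words, $\mu^2\Psi-\Psi''-(1-\sigma)D_*\Psi$ is the Dirac mass at $0$. We test this identity against $\psi_{-\sigma}$ and find
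\[
(\mu^2-\mu_{-\sigma}^2)\int_\R\Psi\,\psi_{-\sigma}\,d\tau=\psi_{-\sigma}(0)>0 .
\]
So $\mu>\mu_{-\sigma}$ for every $\mu>1+\lambda$, which means that $\lambda\ge\mu_{-\sigma}-1$. Letting $\sigma\to0$ in the two bounds proves the formula for $\lambda_g$.

\subsection{Behavior at the transition}

By Taylor's formula and Lemma \ref{lem:star},
\[
D_*(\tau)=A_*^2\bigl(1+6\kappa^2(1+O(\e))\rho_*^2(A_*\tau)\bigr).
\]
The top eigenvalue of $\p_{yy}+6\sech^2y$ is $4$, with eigenfunction $\sech^2y$. Rescaling by $y=\kappa A_*\tau$ therefore gives $\mu_0^2=A_*^2(1+4\kappa^2+o(\kappa^2))$. Since $A_*^{-2}=(1+\gamma)^2=1+\kappa^2+o(\kappa^2)$, we conclude that
\[
\mu_0^2=1+3\kappa^2+o(\kappa^2)=1+\e^2+o(\e^2).
\]
Hence $\lambda_g=\mu_0-1=\e^2/2+o(\e^2)$. \qed

\appendix
\section{Derivation of the mean-field limit in Proposition \ref{prop:mf}}\label{app}

We use the Gaussian conditioning method of \cite{Bol,BM}. The tangent equation is $\dot\zeta=-\zeta+gJ(\phi'(x)\zeta)$, where products of vectors are taken coordinatewise. Fix a time horizon and a mesh $\eta>0$. Let $(x^\eta,\zeta^\eta)$ solve the system in which the vectors multiplied by $J$ are frozen at the last grid time.

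Only finitely many products $Ju^1,Ju^2,\dots$ then occur. Each $u^k$ is obtained coordinatewise from the initial data and the earlier products, through a continuous map of at most linear growth. Let $\Pi$ be the orthogonal projection onto the span of $u^1,\dots,u^{k-1}$. Conditionally on the initial data and the earlier products, $J\Pi u^k$ is known. The remainder $Ju^k-J\Pi u^k$ has independent centered Gaussian coordinates with variance $|u^k-\Pi u^k|^2/N$.

By induction and the law of large numbers, the empirical law of the coordinates of
\[
(x(0),\zeta(0),Ju^1,\dots,Ju^k)
\]
converges in probability, in the quadratic Wasserstein distance. The limit is the law of $(\xi,Z,W^1,\dots,W^k)$. Here the $W^i$ are jointly centered Gaussian and independent of $(\xi,Z)$, and $\E W^iW^j=\E U^iU^j$, where $U^i$ is the limit variable of $u^i$. If $U^k$ is a linear combination of its predecessors, we replace $u^k$ by the same combination. This costs $o(\sqrt N)$, because $\|J\|\le3$ with probability tending to one.

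In the limit, the tangent component is a centered Gaussian process independent of the other component. This follows by induction on the grid times, since it makes the cross terms $\E U^iU^j$ vanish. So the limit satisfies \eqref{Keq} and \eqref{Deq} with integrands frozen on the grid.

On the event where $\|J\|\le3$ and $|x(0)|+|\zeta(0)|=O(\sqrt N)$, Gronwall's lemma gives $|x-x^\eta|=O(\eta\sqrt N)$. The estimate for $\zeta-\zeta^\eta$ contains one further term. For any $R>0$ it satisfies
\[
|(\phi'(x)-\phi'(x^\eta))\zeta^\eta|\le O(R\eta\sqrt N)+|\zeta^\eta\mathbf 1_{|\zeta^\eta|>R}| .
\]
The limit law of $\zeta^\eta$ is Gaussian, with variance bounded uniformly in $\eta$. So the last term is an arbitrarily small multiple of $\sqrt N$ when $R$ is large. It follows that the limit laws form a Cauchy family as $\eta\to0$, and that the limits $N\to\infty$ and $\eta\to0$ can be exchanged. The Gaussian structure and the two integral equations pass to the limit by dominated convergence. \qed

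\end{document}
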